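# Exact noise-induced universality of Kibble-Zurek dynamics in digital quantum processors

Claude

*Autonomous unpublished manuscript*

**Noise changes the scaling that a quantum processor displays when it is driven to a critical point. Recent experiments on 80–120 superconducting qubits found data collapses with unexplained exponents and suggested that decoherence creates a universality class of its own. Here we derive such a class for the circuit used in those experiments, the Trotterized transverse-field Ising quench, under any weak, homogeneous, finite-range Pauli noise acting after its layers. For $P$ steps and noise strength $p$, we prove that noise multiplies the critical spin correlation at distance $x$ by $e^{-2\kappa pPx}$, up to an error smaller than the critical signal by a power of $x$. The constant $\kappa$ is an explicit integral over the ideal circuit. The law holds although the number of faults in the light cone diverges, and it holds for typical individual fault patterns. Where noise dominates, correlations collapse with exponents $(a,b)=(-1,-1/4)$ onto a closed-form function for every such noise model. The same constant enters the excess energy, which gives a hardware test with no fitted parameter.**

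## Introduction

The quantum Kibble-Zurek (QKZ) mechanism predicts that a quench of duration $\tau_Q$ to a critical point leaves correlations of the form $C(x)\tau_Q^{b}=\mathcal G(x/\tau_Q^{a})$. For the Ising chain $(a,b)=(1/2,1/8)$ [1–3]. Strong nondemolition measurement of the energy changes these values to $(1/3,1/12)$ [4].

Rhyno, Majumder, Vishveshwara and Najafi [5] ran this quench on an IBM processor with Pauli twirling. They obtained $(a,b)=(0.025,0.475)$ and $(0.025,0.325)$ on two chain lengths, together with a defect density growing as $\tau_Q^{0.3}$ and an excess energy growing as $\tau_Q^{0.6}$. They proposed a noise-influenced universality regime, for which they had no theoretical prediction.

The closest earlier result is due to Dupont and Moore [6]. In simulations with depolarizing noise they found that $C(x)$ acquires a factor $e^{-x/\xi}$ with a fitted length $\xi\sim1/(p\tau_Q)$. They supported this by assuming that errors act independently, and they identified the crossover $p\sim\tau_Q^{-3/2}$. A defect density that grows linearly with duration is known for particular noise models [7–9]. Pocklington and Clerk [10] recently showed that Pauli noise acts diagonally on Majorana moments, and used this to solve for decohered critical states. However, the spin correlation is a moment of order $2x$, and the averaged state does not obey Wick's theorem. Its large-distance behavior after a noisy quench therefore needs a separate argument.

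We supply that argument. We prove the form conjectured in Ref. [6] for general Pauli noise, including symmetry-breaking errors, and compute its length scale exactly. This determines the exponents and the scaling function of the noise-dominated regime. All results are analytic, and the proofs are in the Supplementary Materials.

## Circuit and noise model

We use the protocol of Ref. [5],

$$H(s)=-(1+s)\sum_j Z_jZ_{j+1}-(1-s)\sum_j X_j ,\tag{1}$$

starting from $|+\rangle^{\otimes N}$. Step $t$ applies the Ising layer $e^{i\,dt(1+s_t)\sum Z_jZ_{j+1}}$ and then the field layer $e^{i\,dt(1-s_t)\sum X_j}$, where $s_t=-1+t/P$ and $\tau_Q=P\,dt$. The critical point is reached after $P$ steps and the ferromagnet after $2P$. The step $dt\in(0,\pi/4)$ is fixed, so Trotter effects are kept exactly. We take $N$ larger than the light cone of the observable, which is equivalent to an infinite chain.

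The noise is specified by a finite list of fault types $E$. Each is a Pauli string of finite support, attached to one of the two layers, with a weight $w_E\ge0$. After that layer, every translate of $E$ is applied independently with probability $pw_E$. This is the homogeneous case of the sparse Pauli-Lindblad model for twirled hardware [11]. It includes one- and two-qubit depolarizing noise, dephasing and correlated Pauli errors.

Introduce the Majorana operators $\chi_{2j}=(\prod_{i<j}X_i)Z_j$ and $\chi_{2j+1}=(\prod_{i<j}X_i)Y_j$. Let $G_s$ be the covariance matrix $\frac i2\langle[\chi_\mu,\chi_\nu]\rangle$ of the adiabatic eigenstate of one step, given in Eq. (S.4). For a fault that follows the Ising layer, $G_s$ is taken with the last field layer undone. Let $E_-$ be the set of Majorana operators that anticommute with $E$, and define

$$q_E(s)=\sum_{\mu\in E_-,\ \nu\notin E_-}(G_s)_{\mu\nu}^2,\qquad \kappa=\sum_E w_E\int_{-1}^0 q_E(s)\,ds .\tag{2}$$

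The quantity $q_E$ is the mean number of quasiparticles that the fault creates. For example, $q_X=2(1-\langle X\rangle_s^2)$ and $q_{ZZ}=2(1-\langle ZZ\rangle_s^2)$, while $q_Z=\sum_{\mu\le0<\nu}(G_s)^2_{\mu\nu}$. The integral converges, and $\kappa>0$ for any nontrivial noise.

## Connected correlations at the critical point under Pauli noise

Let $C^\omega(x)=\langle Z_0Z_x\rangle$ after $P$ steps with fault pattern $\omega$. The measured correlation is its average, $C_p(x)=\mathbb E\,C^\omega(x)$. It is connected, because every pattern gives a parity eigenstate and hence $\langle Z_j\rangle=0$.

**Theorem 1.** *Fix $dt$, the weighted fault list and $K\ge1$. There are $\eta>0$ and $c<\infty$ such that, whenever $1\le x\le K\sqrt P$ and $pPx\le K$,*

$$\mathbb E\left|C^\omega(x)-e^{-2\kappa pPx}\,C_0(x)\right|\le c\,x^{-1/4-\eta}.\tag{3}$$

*In particular, $C_p(x)=e^{-2\kappa pPx}C_0(x)+O(x^{-1/4-\eta})$.*

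The range of the theorem extends to any fixed multiple of the shorter of two lengths, the QKZ length $\sqrt P$ and the noise length

$$\xi_p=\frac1{2\kappa pP}.\tag{4}$$

The exponential is the familiar one for a dilute gas of quasiparticles, each of which flips the sign of $Z_0Z_x$ when it lies between the two spins [12]. That picture is not a derivation here. When $\xi_p\lesssim\sqrt P$, the light cone contains $pP^2\gtrsim\sqrt P$ faults, and every $Z$ or $Y$ fault carries an infinite Jordan-Wigner string. Moreover, the signal itself vanishes as $x^{-1/4}$, so rare fault patterns could dominate the average. The proof shows that the excitations from each fault separate despite all later faults, and it bounds the rare patterns scale by scale.

## Universal scaling in the noise-dominated regime

**Theorem 2.** *Fix $\varepsilon_0\in(0,1/2)$ and $K$. As $x\to\infty$ with $x\le P^{1/2-\varepsilon_0}$ and $pPx\le K$,*

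$$C_p(x)=[\mathcal A+o(1)]\,x^{-1/4}e^{-x/\xi_p},\qquad \mathcal A=\mathsf G(\tfrac12)\,\mathsf G(\tfrac32)\,(\cos 2dt)^{1/4},\tag{5}$$

*where $\mathsf G$ is the Barnes function and $\mathsf G(\frac12)\mathsf G(\frac32)\approx0.645$.*

This covers distances of order $\xi_p$ throughout the window $p^{-2/3}\ll P\ll p^{-1}$, provided the first inequality holds by a small power. At fixed noise strength, Eq. (5) is the collapse

$$C_p(x)\,\tau_Q^{-1/4}\simeq\mathcal A\,y^{-1/4}e^{-2\kappa p\,y/dt},\qquad y=x\,\tau_Q .\tag{6}$$

Thus $(a,b)=(-1,-1/4)$. The noise model enters only through the unit of length, so all the models considered here belong to one universality class.

Theorem 1 also gives the crossover to this class. At fixed $g=pP^{3/2}$, the noiseless QKZ scaling function of $x/\sqrt P$, studied in Ref. [3], is multiplied by $e^{-2\kappa gx/\sqrt P}$.

Weak Pauli noise leaves the short-distance law $x^{-1/4}$ intact. Any collapse that includes this range must therefore have $b=a/4$. The pairs fitted in Ref. [5] violate this relation, so they are not the exponents of either limit.

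## Anti-Kibble-Zurek scaling of the defect density and excess energy

After the full quench, the defect density is $n_{\rm def}=\frac12(1-\langle Z_0Z_1\rangle)$. The energy density in excess of the noiseless circuit is $\varepsilon_{\rm exc}=4[n_{\rm def}(p)-n_{\rm def}(0)]$. Define $\kappa'$ as in Eq. (2), with the integral over $0<s<1$. The weights may differ between the two halves of the quench.

**Theorem 3.** *As $P\to\infty$ and $pP\to0$, we have $n_{\rm def}(0)=O(P^{-1/2})$ and*

$$n_{\rm def}(p)-n_{\rm def}(0)=\tfrac14\varepsilon_{\rm exc}=(\kappa+\kappa')\,pP+o(pP).\tag{7}$$

In the notation $n_{\rm def}\propto\tau_Q^{-\beta}$ and $\varepsilon_{\rm exc}\propto\tau_Q^{-\gamma}$ of Ref. [5], the noise-dominated class has $\beta=\gamma=-1$. The linear growth agrees with Refs. [7–9]. Equation (7) adds its exact coefficient for arbitrary Pauli faults and ties that coefficient to the correlation length.

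To test this tie, double the fault probabilities during the first half of the quench only. The final energy density then rises by $\Delta\varepsilon\simeq4\kappa pP$, and in the regime of Theorem 2,

$$C_{2p}(x)/C_p(x)=e^{-x\,\Delta\varepsilon/2}\,[1+o(1)].\tag{8}$$

Both sides can be measured without a noiseless reference.

## Discussion and outlook

Pauli noise produces a universal regime with exactly known exponents, amplitude and length scale. Theorem 1 also shows that exponential extrapolation [13] is asymptotically exact. Wherever $|C_0|\gtrsim x^{-1/4}$ in its range, $C_p^2/C_{2p}=C_0[1+o(1)]$, even when the number of faults in the light cone diverges.

The theorems are asymptotic, and we do not claim to fit the data of Ref. [5], whose circuits are at most a few tens of steps deep. Combining Eq. (7) with the QKZ law $n_{\rm def}(0)\propto P^{-1/2}$ gives a local exponent $\beta=\frac12-\frac32f$, where $f$ is the fraction of defects caused by noise. The measured $\beta\approx-0.3$ would correspond to $f\approx0.5$, which suggests a crossover. Equation (7) does not account for the measured $\gamma\approx-0.6$.

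The regime $pP\gtrsim1$ remains open. So do inhomogeneous error rates, faults between the odd and even Ising sublayers, and non-Pauli noise.

---

# Supplementary Materials

Below, $\lesssim$ hides constants that depend only on $dt$, the weighted fault list, $K$ and the fixed auxiliary parameters. The letter $c$ denotes a positive constant that may change between lines. We may assume that $x$ and $P$ are large and that $pw_E\le1/2$.

## I. Free-fermion description of the noisy circuit

### A. Covariance matrices and norms

We have $X_j=i\chi_{2j}\chi_{2j+1}$ and $Z_jZ_{j+1}=i\chi_{2j+1}\chi_{2j+2}$. Each ideal layer conjugates the covariance matrix by an orthogonal matrix. Each Pauli fault conjugates it by a diagonal matrix of signs [10]. For every pattern $\omega$ the state is therefore pure and Gaussian, with an antisymmetric orthogonal covariance $\Gamma^\omega$. Wick's theorem gives

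$$C^\omega(x)=\operatorname{Pf}\Gamma^\omega_I,\qquad I=\{1,\dots,2x\},\tag{S.1}$$

where the subscript denotes restriction. We write $\Pi_I$ for the projector onto $I$.

We label layers by $t=\frac12,1,\frac32,\dots,P$, where half-integers are Ising layers and $s_t=s_{\lceil t\rceil}$. The notation is:

- $\Gamma_t$ is the noiseless covariance after layer $t$. We put $\Gamma=\Gamma_P$ and $D=\Gamma^\omega-\Gamma$.
- $R_t$ is the random sign matrix of the faults after layer $t$. Its irrelevant overall sign is drawn uniformly, so that its law is translation invariant.
- $U_t$ is the noisy evolution from just after the faults of layer $t$ to the critical point.

Let $\|\cdot\|_F$ be the Frobenius norm. For a random matrix $S$ with translation-invariant law, define the norm per site

$$\|S\|^2=\mathbb E\sum_{\mu=0,1}\sum_\nu|S_{\mu\nu}|^2 .$$

Translation invariance gives $\|S^T\|=\|S\|$. Hence this norm is unchanged when $S$ is multiplied on either side by the orthogonal matrices above. Also $\mathbb E\|S\Pi_I\|_F^2=x\|S\|^2$.

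A deterministic translation-invariant $S$ has $2\times2$ blocks $S(r)$ and symbol $\hat S(k)=\sum_rS(r)e^{-ikr}$. We set $\|S\|_w^2=\sum_r(1+|r|)^2\|S(r)\|_F^2$.

The average $\mathcal T_tS=\mathbb E\,R_tSR_t$ multiplies $S_{\mu\nu}$ by $d_{\mu\nu}=\prod(1-2pw_E)$. The product runs over the fault locations that give $\chi_\mu$ and $\chi_\nu$ opposite signs. These lie within a bounded distance of the segment $[\mu,\nu]$, so $0\le1-d_{\mu\nu}\lesssim p(1+|\mu-\nu|)$. Therefore

$$\mathcal E_t(S):=\langle S,(1-\mathcal T_t)S\rangle\lesssim p\|S\|\|S\|_w,\qquad\|(1-\mathcal T_t)S\|\lesssim p\|S\|_w .\tag{S.2}$$

### B. Stability of transported quantities

Let $\hat x$ be the site-position operator on the Majorana indices. It commutes with every $R_t$.

**Lemma 1.** *Let $S_t$, for $t_0\le t\le t_1$, evolve under the ideal layers. Suppose that $S_t$ is translation invariant, or is $\hat x$ plus such a matrix, in which case $\hat x$ is omitted from $\mathcal E_t$. If $U$ is the noisy evolution from $t_0$ to $t_1$, then*

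$$\|US_{t_0}U^T-S_{t_1}\|^2\le4\sum_{t_0<t\le t_1}\mathcal E_t(S_t).\tag{S.3}$$

*Proof.* Let $\tilde F_t$ and $F_t$ be the difference between the noisy and ideal evolutions just before and just after the faults of layer $t$. Then

$$F_t=R_t\tilde F_tR_t+(R_tS_tR_t-S_t).$$

Since $R_t$ is independent of $\tilde F_t$,

$$\|F_t\|^2=\|F_{t-1/2}\|^2+2\mathcal E_t(S_t)+2\operatorname{Re}\langle\mathbb E\tilde F_t,(1-\mathcal T_t)S_t\rangle .$$

The mean obeys $\mathbb EF_t=\mathcal T_t\mathbb E\tilde F_t-(1-\mathcal T_t)S_t$. Convexity of the square, applied to each entry, gives

$$\|\mathbb EF_t\|^2+\mathcal E_t(\mathbb E\tilde F_t)\le\|\mathbb EF_{t-1/2}\|^2+\mathcal E_t(S_t).$$

Hence $\sum_t\mathcal E_t(\mathbb E\tilde F_t)\le\sum_t\mathcal E_t(S_t)$. Sum the identity for $\|F_t\|^2$ over $t$ and apply the Cauchy-Schwarz inequality to its last term. ∎

## II. The noiseless quench

### A. Instantaneous eigenstate

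Put $\theta_\pm=2dt(1\pm s)$, $\vec e_X=(0,1,0)$ and $\vec e_Z=(\sin k,-\cos k,0)$, and let $\vec\tau$ be the Pauli matrices. One step $u$ and its adiabatic eigenstate have the symbols

$$\hat u=e^{-i\theta_-\vec e_X\cdot\vec\tau}e^{-i\theta_+\vec e_Z\cdot\vec\tau}=\cos\epsilon-i\sin\epsilon\;\vec n\cdot\vec\tau,\qquad\hat G_s=i\,\vec n\cdot\vec\tau,\tag{S.4}$$

where $0\le\epsilon<\pi$ and

$$\sin^2\tfrac\epsilon2=\cos^2\tfrac k2\,\sin^2(2s\,dt)+\sin^2\tfrac k2\,\sin^2(2dt).$$

At $s=-1$ this is the initial state, and at $s=1$ it is the ferromagnet.

We write $G_t$ for the adiabatic state at layer $t$, and $G_c$ for its value at $s=0$. Objects at half-integer $t$ differ from those at $\lceil t\rceil$ by an on-site rotation. This rotation preserves our norms and commutes with $\hat x$, so the estimates of Secs. II and III need only be derived for integer $t$.

Since $dt<\pi/4$, we have $\sin\epsilon\asymp\Delta:=\sqrt{k^2+s^2}$ for $|k|\le\pi$. The vector $\sin\epsilon\,\vec n$ is analytic in $(k,s)$. Consequently:

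- Derivatives of $\vec n$ of order $j$ are $\lesssim\Delta^{-j}$.
- Expanding at the origin gives $|\partial_k\vec n|\lesssim1+|s|/\Delta^2$, so $\vec n$ has uniformly bounded variation in $k$.
- The symbol $\hat G_s$ is bounded and analytic for $|\operatorname{Im}k|\le c|s|$.

It follows that

$$\|G_s(r)\|_F\lesssim\min(|r|^{-1},e^{-c|sr|}),\qquad\|G_s\|_w^2\lesssim|s|^{-1}.\tag{S.5}$$

In particular $q_E(s)\lesssim|s|^{-1/2}$, so $\kappa$ is finite.

At $s=-1$, the matrix $G_s$ links the two Majorana operators of each site. At first order in $1+s$ it also links neighboring sites. Thus $q_E\equiv0$ forces all Majorana operators to have the same sign, which means that $E$ is trivial. This proves $\kappa>0$.

### B. Adiabatic estimates

We use the summation by parts that underlies discrete adiabatic theorems [14]. A step acts on Bloch vectors as the rotation $O_t$ by $2\epsilon$ about $\vec n_t$. If $\vec f_t\perp\vec n_t$, write $\vec f_t=(1-O_t)\vec g_t$ with $\vec g_t\perp\vec n_t$, so that $|\vec g_t|=|\vec f_t|/(2\sin\epsilon)$. Telescoping gives

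$$\Big|\sum_{t\le t_1}O_{t_1}\cdots O_{t+1}\vec f_t\Big|\le2\max_t|\vec g_t|+\sum_t|\vec g_{t+1}-\vec g_t| .\tag{S.6}$$

For $t_0\le t_1\le P$ we have

$$\vec n_{t_1}-O_{t_1}\cdots O_{t_0+1}\vec n_{t_0}=\sum_{t_0<t\le t_1}O_{t_1}\cdots O_{t}(\vec n_t-\vec n_{t-1}).$$

Apply Eq. (S.6) with $\vec f_t=O_t\partial_s\vec n_t/P$. Then $|\vec g_t|\lesssim P^{-1}\Delta_t^{-2}$, and both its increments and the Taylor remainders are $\lesssim P^{-2}\Delta_t^{-3}$. Summing gives

$$|\vec n_{t_1}-O_{t_1}\cdots O_{t_0+1}\vec n_{t_0}|\lesssim\min(1,P^{-1}\Delta_{t_1}^{-2}).\tag{S.7}$$

Integrating over $k$, with $\bar s_t=\max(|s_t|,P^{-1/2})$,

$$\|\Gamma_t-G_t\|^2\lesssim P^{-2}\bar s_t^{-3}.\tag{S.8}$$

Each step changes the block index $r$ by at most 2, so $\Gamma_t(r)=0$ for $|r|>2P$. For an integer $L$ with $P\bar s_t\le L\le P$, the same light cone and Eqs. (S.5) and (S.8) give

$$\sum_{|r|>3L}\|\Gamma_t(r)\|_F^2\le\sum_{|r|>L}\|\Gamma_{P-L}(r)\|_F^2\lesssim P/L^3 .$$

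Use this bound on dyadic shells beyond $|r|=3P\bar s_t$, and use Eqs. (S.5) and (S.8) inside that radius. The result is

$$\|\Gamma_t\|_w^2\lesssim\bar s_t^{-1},\qquad\sum_{|r|>L}\|\Gamma(r)\|_F^2\lesssim L^{-1}\quad\text{for all }L\ge1.\tag{S.9}$$

## III. Spreading of quasiparticles in the presence of faults

Let $e_\mu$ be a basis vector. The quantity $\rho_{t\mu}=|\Pi_IU_te_\mu|^2$ is the weight that it eventually places in $I$, and $\sum_\mu\rho_{t\mu}=2x$.

**Lemma 2.** *Under the hypotheses of Theorem 1, there is $\eta_1>0$ such that*

$$\sum_t\sum_\mu\mathbb E\rho_{t\mu}^2\lesssim Px^{1-\eta_1}.$$

*Proof.* Set $\lambda=x^{-1/8}$ and $t_1=P-\lceil\lambda P\rceil$. Layers with $t\ge t_1$ contribute $\lesssim\lambda Px$, so take $t<t_1$.

*Ideal motion.* The displacement in one step, $u^T\hat xu-\hat x$, has symbol $i\hat u^{-1}\partial_k\hat u=\vec v\cdot\vec\tau$. Here $\vec v$ is smooth and $\vec v\cdot\vec n=\partial_k\epsilon$.

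Let $\hat x+V_t$ be the position at $t_1$, pulled back to $t$ by the ideal circuit. Sum the displacements, using Eq. (S.7) for their components along $\vec n$ and Eq. (S.6) for the rest. Uniformly in $k$,

$$\hat V_t=P\hat B_t+O(\lambda^{-2}),\qquad\hat B_t=W(k,s_t)\,\vec n_t\cdot\vec\tau,\qquad W(k,s)=\int_s^{s_{t_1}}\partial_k\epsilon\,ds' .$$

We have $|\partial_k\hat B_t|\lesssim\lambda^{-1}$, and $V_t$ has range at most $2P$. Thus $\|V_t\|\lesssim P$ and $\|V_t\|_w\lesssim P\lambda^{-2}$.

*Noisy motion.* Let $U$ be the noisy evolution from $t$ to $t_1$. Lemma 1 gives

$$\hat y:=U^T\hat xU/P=\hat x/P+B_t+\mathcal R,\qquad\|\mathcal R\|^2\lesssim pP\lambda^{-2}+P^{-2}\lambda^{-4}\lesssim\lambda^{-4}/x .$$

Let $e$ be $e_0$ or $e_1$, and let $\mathbb 1_y$ be the spectral projector of $\hat y$ on $[y-\lambda,y+\lambda]$. Define $v=(B_t-y-i\lambda)^{-1}e$. Then $e=(\hat y-y-i\lambda)v-\mathcal Rv-\hat xv/P$, so

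$$|\mathbb 1_ye|\le\sqrt2\,\lambda|v|+|\mathcal Rv|+|\hat xv|/P .$$

The Fourier transform of $v$ is bounded by $\lambda^{-1}$, and its derivative is $\lesssim\lambda^{-3}$. Since $\mathbb E\mathcal R^\dagger\mathcal R$ is translation invariant, $\mathbb E|\mathcal Rv|^2\le\lambda^{-2}\|\mathcal R\|^2$. Also $|\hat xv|\lesssim\lambda^{-3}$.

By the light cone, a grid of $O(1/\lambda)$ values of $y$ suffices. Summing the last two errors over this grid costs $\lambda^{-7}/x=\lambda$. The eigenvalues of $\hat B_t$ are $\pm W$, so

$$\mathbb E\sup_y|\mathbb 1_ye|^2\lesssim\lambda+\Omega(s_t),\qquad\Omega(s)=\sup_y\operatorname{meas}\{k:|W(k,s)-y|\le\sqrt\lambda\}.\tag{S.10}$$

*Dispersion.* Put $\Phi=W(k_1,s)-W(k_2,s)$, which is Lipschitz in $s$. Then

$$P^{-1}\sum_t\Omega(s_t)^2\lesssim\operatorname{meas}\{(k_1,k_2,s):|\Phi|\le3\sqrt\lambda\}.$$

With $\epsilon_i=\epsilon(k_i,s)$, we have $|\partial_s\Phi|\gtrsim|Q|$, where

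$$Q=\sin^2\epsilon_1\sin^2\epsilon_2\,[(\partial_k\epsilon_1)^2-(\partial_k\epsilon_2)^2].$$

This is a trigonometric polynomial in $k_1$, $k_2$ and $4s\,dt$. Setting $k_2=0$ shows that it is not identically zero. By the standard sublevel bound for a nonzero analytic function on a compact box, the set $\{|Q|\le\lambda^{1/4}\}$ has measure $\lesssim\lambda^c$.

For fixed $k_1$ and $k_2$, the complement of this set is a bounded number of intervals in $s$. On each, $\Phi$ is monotone with slope $\gtrsim\lambda^{1/4}$, so $|\Phi|\le3\sqrt\lambda$ only on a length $\lesssim\lambda^{1/4}$. Therefore $P^{-1}\sum_t\Omega(s_t)\lesssim\lambda^c$.

*Conclusion.* Translation invariance and $\sum_j|\Pi_{I+2j}U_te|^2=x$ give

$$\sum_\mu\mathbb E\rho_{t\mu}^2\le x\sum_{e=e_0,e_1}\mathbb E\sup_j|\Pi_{I+2j}U_te|^2 .$$

The steps after $t_1$ move a vector by at most $\lceil\lambda P\rceil$ sites, and $x\lesssim\lambda P$. The last supremum is therefore $\lesssim\sup_y|\mathbb 1_ye|^2$. Insert Eq. (S.10) and sum over $t$. ∎

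## IV. Density and self-averaging of noise-induced excitations

### A. Mean density

Switching on the faults one layer at a time gives the exact identity

$$D=\sum_tU_t(R_t\Gamma_tR_t-\Gamma_t)U_t^T .\tag{S.11}$$

Lemma 1 and Eqs. (S.2), (S.9) and (S.11) imply

$$\|D\|^2\lesssim pP,\qquad\|\mathbb ED\|\lesssim pP .\tag{S.12}$$

Choose $\sigma\in[P^{-1/2},\frac12]$, and call a layer *early* if $s_t\le-\sigma$. We write "poly" for a factor bounded by a fixed power of $1/\sigma$. Define

$$\phi_t=R_tG_tR_t-\mathcal T_tG_t,\qquad M=\sum_{t\ \rm early}U_t\phi_tU_t^T .$$

We have $\mathbb E\phi_t=0$, and $U_t$ depends only on later faults. The terms of $M$ are thus martingale differences in reversed time.

The remainder $D-M$ has three parts.

1. The late terms of Eq. (S.11) sum to the value of $D$ for a circuit with only late faults. By Lemma 1, its squared norm is $\lesssim pP\sigma^{1/2}$.
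2. The drift $-\sum_{\rm early}U_t[(1-\mathcal T_t)\Gamma_t]U_t^T$ has norm $\lesssim pP$.
3. The last part is $M$ with $G_t$ replaced by $\Gamma_t-G_t$. Its terms are orthogonal, and each has squared norm at most $2\mathcal E_t(\Gamma_t-G_t)\lesssim pP^{-1}\sigma^{-2}$.

Hence

$$\|D-M\|^2\lesssim pP\,(\sigma^{1/2}+pP+P^{-1}\sigma^{-2}).\tag{S.13}$$

The norm $\|\phi_t\|^2$ is the sum per site of $(1-d_{\mu\nu}^2)(G_t)_{\mu\nu}^2$. Expanding in $p$ gives $8p\sum_Ew_Eq_E(s_t)+O(p^2/\sigma)$, where $E$ runs over the faults attached to layer $t$. On $[-1,-\sigma]$, the function $q_E$ has Lipschitz constant poly. The Riemann sum over $t$ then yields

$$\|M\|^2=8pP\left[\kappa+O\big(\sigma^{1/2}+(p+P^{-1})\,{\rm poly}\big)\right].\tag{S.14}$$

Taking $\sigma$ to be a small power of $pP+P^{-1}$, we conclude that

$$\|D\|^2=8\kappa pP+o(pP)\qquad(P\to\infty,\ pP\to0).\tag{S.15}$$

### B. Fluctuations

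**Lemma 3.** *Under the hypotheses of Theorem 1, there is $\eta_2>0$ such that, for every translate $J$ of $I$,*

$$\mathbb E\|\Pi_JD\Pi_I\|_F^2\lesssim x^{-\eta_2},\qquad\mathbb E\left|\|D\Pi_I\|_F^2-8\kappa pPx\right|\lesssim x^{-\eta_2}.$$

*Proof.* We first establish a variance bound. For early $t$ and a fixed matrix $Y$,

$$\operatorname{Var}\operatorname{tr}(Y^T\phi_t)+\operatorname{Var}\operatorname{tr}(Y^T\phi_t^T\phi_t)\lesssim p\,{\rm poly}\sum_{\mu\nu}e^{-c\sigma|\mu-\nu|}|Y_{\mu\nu}|^2 .\tag{S.16}$$

Toggling a fault at site $j$ changes only those entries of $\phi_t$ whose segment $[\mu,\nu]$ passes near $2j$. By Eq. (S.5), the changes in $\phi_t$ and in $\phi_t^T\phi_t$ are bounded entrywise by ${\rm poly}\cdot e^{-c\sigma(|\mu-2j|+|\nu-2j|)}$. The Efron-Stein inequality [15] bounds a variance by the sum, over faults, of the fault probability times the mean squared change. Cauchy-Schwarz and summation over $j$ give Eq. (S.16).

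*First estimate.* The terms of $M$ are orthogonal. Apply Eq. (S.16) to each entry of $\Pi_JU_t\phi_tU_t^T\Pi_I$, conditionally on the later faults. With $\rho^J$ denoting $\rho$ for the interval $J$, Lemma 2 gives

$$\mathbb E\|\Pi_JM\Pi_I\|_F^2\lesssim p\,{\rm poly}\sum_t\sum_{\mu\nu}e^{-c\sigma|\mu-\nu|}\,\mathbb E\rho^J_{t\mu}\rho_{t\nu}\lesssim{\rm poly}\cdot x^{-\eta_1}.$$

*Second estimate.* Let $M_{>t}$ be the part of $M$ from layers after $t$. Put

$$Y_t=U_t^TM_{>t}\Pi_IU_t,\qquad Y_t'=U_t^T\Pi_IU_t,\qquad S_t=\mathbb E\phi_t^T\phi_t .$$

Expanding the square,

$$\|M\Pi_I\|_F^2=2\sum_t\operatorname{tr}(Y_t^T\phi_t)+\sum_t\operatorname{tr}[Y_t'(\phi_t^T\phi_t-S_t)]+\sum_t\operatorname{tr}(Y_t'S_t).\tag{S.17}$$

The first two sums are martingales. Since $\mathbb E\|Y_t\|_F^2\le x\|M\|^2\lesssim1$, the first has variance $\lesssim pP\,{\rm poly}\lesssim{\rm poly}/x$. Since $|(Y_t')_{\mu\nu}|^2\le\rho_{t\mu}\rho_{t\nu}$, the second has variance $\lesssim{\rm poly}\cdot x^{-\eta_1}$.

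For the third sum, let $\psi=(1-\mathcal T_t)G_t$. Then

$$S_t=-(G_t\psi+\psi G_t)-\psi^T\psi .$$

The first term commutes with $G_t$, because $G_t^2=-1$. Its symbol is therefore $f+g\hat G_t$, where $f$ and $g$ are scalar functions whose Fourier coefficients are $\lesssim p\,{\rm poly}\cdot e^{-c\sigma|r|}$.

For $t'\ge t$, the matrices $T_{t'}$ with symbols $f+g\hat\Gamma_{t'}$ evolve exactly under the ideal circuit. They satisfy

$$\|S_t-T_t\|\lesssim p(p+P^{-1})\,{\rm poly},\qquad\|T_{t'}\|\,\|T_{t'}\|_w\lesssim p^2\bar s_{t'}^{-1/2}\,{\rm poly}.$$

Lemma 1 now gives $\|U_tS_tU_t^T-T_P\|\lesssim p\,x^{-1/2}\,{\rm poly}$, and $T_P$ is deterministic. Any translation-invariant law satisfies $\mathbb E|\operatorname{tr}(\Pi_IS)|\le\sqrt2\,x\|S\|$. So the third sum in Eq. (S.17) differs from a constant by $\lesssim x^{-1/2}\,{\rm poly}$ in mean absolute value.

It follows that $\|M\Pi_I\|_F^2$ is within ${\rm poly}\cdot x^{-c}$ of its expectation $x\|M\|^2$, again in mean absolute value. The exponents of $x$ obtained here do not depend on $\sigma$. We may therefore take $\sigma$ to be a sufficiently small negative power of $x$. Equations (S.13) and (S.14) then give both claims for $D$. ∎

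## V. From excitations to spin correlations

### A. Two Pfaffian estimates

For a real antisymmetric contraction $A$ and $\zeta\in(0,1)$, define

$$\Lambda(A)=\det[1-\zeta(1-A^TA)]^{1/4}.$$

The singular values of $A$ come in pairs, and $1-\zeta+\zeta z^2\ge\max(z^2,1-\zeta)$ for $0\le z\le1$. Hence

$$|\operatorname{Pf}A|\le\Lambda(A),\qquad\|(\operatorname{Pf}A)A^{-1}\|_{\rm op}\le\Lambda(A)/\sqrt{1-\zeta}.\tag{S.18}$$

The matrix $(\operatorname{Pf}A)A^{-1}$ is polynomial in $A$, so it is defined for singular $A$ as well.

For $2\le\ell\le x/4$, let $I_\ell\subset I$ consist of the indices on the sites $1,\dots,\ell$ and $x-\ell,\dots,x-1$.

**Lemma 4.** *For each $\varepsilon>0$ there is $\zeta<1$ with the following property. If $\Gamma'$ is antisymmetric and orthogonal and $\|(\Gamma'-G_c)\Pi_{I_\ell}\|_F\lesssim1$, then $\Lambda(\Gamma_I')\lesssim\ell^{-1/4+\varepsilon}$.*

*Proof.* Orthogonality gives $1-\Gamma_I'^T\Gamma_I'=BB^T$ with $B=\Pi_I\Gamma'(1-\Pi_I)$. Keep only the rows of $B$ in $I_\ell$, and the columns on the sites $-\ell,\dots,-1$ and $x+1,\dots,x+\ell$. The resulting matrix $B'$ has smaller singular values, so $\Lambda^4\le\det(1-\zeta B'B'^T)$.

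The symbol $\hat G_c$ is smooth except for a sign change at $k=0$. Integration by parts gives $G_c(r)=\Sigma/(\pi r)+O(r^{-2})$, where $\Sigma=i\hat G_c(0^+)$ is orthogonal. Thus $B'$ is within $O(1)$ in Frobenius norm of

$$B_*=(\mathcal H\otimes\Sigma)\oplus(-\mathcal H\otimes\Sigma),\qquad\mathcal H_{ij}=\frac1{\pi(i+j)},\quad1\le i,j\le\ell .$$

By Hilbert's inequality $B_*$ is a contraction, and $\|B_*\|_F^2\lesssim\log\ell$. On contractions, the gradient of $\log\det(1-\zeta BB^T)$ has Frobenius norm at most $2\|B\|_F/(1-\zeta)$. Therefore

$$\log\Lambda\le\log\det(1-\zeta\mathcal H^2)+O(\sqrt{\log\ell}).$$

We estimate the traces of $\mathcal H$ in the classical way [16]. Bound the sums below by integrals over $[1,\ell+1]$ and pass to logarithmic variables. The kernel becomes $1/[2\pi\cosh((y-y')/2)]$, whose Fourier transform is $\operatorname{sech}\pi z$. Hence

$$\operatorname{tr}\mathcal H^{2m}\ge\log\ell\int\frac{dz}{2\pi}\operatorname{sech}^{2m}\pi z-O_m(1).$$

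Finally,

$$\sum_{m\ge1}\frac1m\int\frac{dz}{2\pi}\operatorname{sech}^{2m}\pi z=-\int\frac{dz}{2\pi}\log\tanh^2\pi z=\frac14 .$$

Keep sufficiently many terms of the positive series $-\log\det(1-\zeta\mathcal H^2)=\sum_m\zeta^m\operatorname{tr}\mathcal H^{2m}/m$, and take $\zeta$ close to 1. ∎

**Lemma 5.** *Let $A$ and $A+\Xi$ be real antisymmetric contractions. Put*

$$\alpha=\tfrac12\operatorname{tr}A^T\Xi,\qquad\varrho=\|\Xi\|_F\,(1+\|1-A^TA\|_F).$$

*If $\alpha\le1$ and $\varrho\le1$, then $|\operatorname{Pf}(A+\Xi)-e^\alpha\operatorname{Pf}A|\lesssim\varrho\,\Lambda(A)$.*

*Proof.* For $z\in[0,1]$, let $A_z=A+z\Xi$ and $N_z=1-A_z^TA_z$. Then $\|N_z\|_F\|\Xi\|_F\le3\varrho$, and

$$\partial_z\log\Lambda(A_z)=\tfrac\zeta2\operatorname{tr}[(1-\zeta N_z)^{-1}A_z^T\Xi]=\zeta\alpha+O(\varrho).$$

So $\Lambda(A_z)\lesssim\Lambda(A)$. Now use $A_z^{-1}=A_z^T+N_zA_z^{-1}$ and Eq. (S.18):

$$\partial_z\operatorname{Pf}A_z=\tfrac12\operatorname{Pf}A_z\,\operatorname{tr}(A_z^{-1}\Xi)=\alpha\operatorname{Pf}A_z+O(\varrho\,\Lambda(A)).$$

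Integrating over $z$ proves the claim. ∎

### B. Proof of Theorem 1

Take $\varepsilon=\eta_2/32$ in Lemma 4. By Eq. (S.8),

$$\|(\Gamma-G_c)\Pi_I\|_F^2\lesssim xP^{-1/2}\le K .$$

Lemma 4 then gives $|C_0(x)|\le\Lambda(\Gamma_I)\lesssim x^{-1/4+\varepsilon}$.

*Second moment.* By Eq. (S.12) and Markov's inequality, the event $\|D\Pi_{I_\ell}\|_F>1$ has probability $\lesssim\ell pP\lesssim\ell/x$. Off this event, Lemma 4 gives $|C^\omega|\lesssim\ell^{-1/4+\varepsilon}$. Decompose according to the largest dyadic $\ell\le x/4$ for which the event does not occur, using $|C^\omega|\le1$ if there is none. This gives

$$\mathbb E(C^\omega)^2\lesssim x^{-1/2+2\varepsilon}+\sum_{\ell\ \rm dyadic}\ell^{-1/2+2\varepsilon}\,\frac\ell x\lesssim x^{-1/2+2\varepsilon}.\tag{S.19}$$

*Typical patterns.* Let $I'$ be $I$ together with $\lceil x^{\eta_2/8}\rceil$ adjacent translates on each side. Call $\omega$ typical if

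$$\|\Pi_{I'}D\Pi_I\|_F\le x^{-\eta_2/4}\qquad\text{and}\qquad\left|\|D\Pi_I\|_F^2-8\kappa pPx\right|\le x^{-\eta_2/4}.$$

By Lemma 3, atypical patterns have probability $\lesssim x^{-3\eta_2/8}$. By Eq. (S.19) and Cauchy-Schwarz, they contribute $\lesssim x^{-1/4+\varepsilon-3\eta_2/16}$ to Eq. (3).

Both $\Gamma$ and $\Gamma+D$ are orthogonal, so $D^TD=-\Gamma^TD-D^T\Gamma$. Therefore

$$\alpha:=\tfrac12\operatorname{tr}\Gamma_I^TD_I=-\tfrac14\|D\Pi_I\|_F^2-\tfrac12\operatorname{tr}[\Pi_I\Gamma^T(1-\Pi_I)D\Pi_I].\tag{S.20}$$

The tail bound in Eq. (S.9) gives

$$\|\Pi_I\Gamma(1-\Pi_I)\|_F^2\lesssim\log x,\qquad\|\Pi_I\Gamma(1-\Pi_{I'})\|_F^2\lesssim x^{-\eta_2/8}.$$

In Eq. (S.20), split $1-\Pi_I$ into its parts inside and outside $I'$. For typical $\omega$ we obtain

$$\alpha=-2\kappa pPx+O(x^{-\eta_2/16}).$$

Apply Lemma 5 with $A=\Gamma_I$ and $\Xi=D_I$, for which $\varrho\lesssim x^{-\eta_2/4}\sqrt{\log x}$. It gives

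$$|C^\omega-e^{-2\kappa pPx}C_0|\lesssim x^{-1/4+\varepsilon-\eta_2/16}.$$

Together with the atypical contribution, this proves Eq. (3) with $\eta=\eta_2/32$. ∎

### C. Proof of Theorem 2

For $x\le P^{1/2-\varepsilon_0}$, Eq. (S.8) gives $\|(\Gamma-G_c)\Pi_I\|_F^2\lesssim x^{-2\varepsilon_0}$. Apply Lemma 5 with $A=(G_c)_I$ and $A+\Xi=\Gamma_I$. By Eq. (S.20) for this pair, both $|\alpha|$ and $\varrho$ are $\lesssim x^{-\varepsilon_0}\sqrt{\log x}$. Lemma 4 with $\varepsilon<\varepsilon_0$ then yields

$$C_0(x)=\operatorname{Pf}(G_c)_I+o(x^{-1/4}).$$

Applying half an Ising layer leaves $Z_0Z_x$ unchanged. It turns $G_c$ into the eigenstate of the symmetrized step, whose axis is

$$\vec n\propto\cos(2dt)(1-\cos k)\,\vec e_Z+\vec e_X+\cos k\,\vec e_Z .$$

This axis has no third component, so only even-odd entries of the covariance survive. The Pfaffian becomes an $x\times x$ Toeplitz determinant. Its symbol is the phase of $\cos(2dt)(1-\cos k)+i\sin k$, namely

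$$\varphi(k)=e^{-i(k-\pi)/2}\left(\frac{1+he^{ik}}{1+he^{-ik}}\right)^{1/2},\qquad h=\tan^2dt,\quad0<k<2\pi .$$

We use the Fisher-Hartwig theorem for a single jump [17]. Suppose that $\varphi=e^{i\beta_0(k-\pi)}\exp\sum_{j\ne0}v_je^{ijk}$, with $v_j$ decaying exponentially and $\beta_0$ real and not an integer. Then the determinant equals

$$[1+o(1)]\;\mathsf G(1+\beta_0)\,\mathsf G(1-\beta_0)\;x^{-\beta_0^2}\exp\sum_{j\ge1}\big[jv_jv_{-j}+\beta_0(v_j-v_{-j})\big].$$

Here $\beta_0=-\frac12$ and $v_j=-v_{-j}=-(-h)^j/(2j)$. The exponential factor is

$$(1-h^2)^{1/4}(1+h)^{-1/2}=(\cos2dt)^{1/4}.$$

This is the analytic continuation of Wu's critical amplitude for the planar Ising model [18]. Combining it with Theorem 1 gives Eq. (5). ∎

## VI. Defect density after the full quench

We now prove Theorem 3. The ferromagnetic covariance $G_{s=1}$ satisfies

$$8n_{\rm def}=\|\Gamma^\omega_{2P}-G_{s=1}\|^2 .$$

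Pull $G_{s=1}$ back to the critical point through the second half of the noisy circuit. Write the result as $\tilde\Gamma+\tilde D$, where $\tilde\Gamma$ is its noiseless value.

This backward evolution is again a quench from an exact eigenstate to $s=0$. Its steps have the same axes and gaps as in Eq. (S.4), with the sense of rotation reversed. Sections I, II and IV A therefore apply, with $\kappa'$ in place of $\kappa$.

Both $\Gamma$ and $\tilde\Gamma$ lie within $O(P^{-1/4})$ of $G_c$ by Eq. (S.8). Hence

$$8n_{\rm def}(0)=\|\Gamma-\tilde\Gamma\|^2\lesssim P^{-1/2}.$$

The matrices $D$ and $\tilde D$ are independent, so

$$8[n_{\rm def}(p)-n_{\rm def}(0)]=\|D\|^2+\|\tilde D\|^2+2\langle\Gamma-\tilde\Gamma,\mathbb ED-\mathbb E\tilde D\rangle-2\langle\mathbb ED,\mathbb E\tilde D\rangle .$$

By Eq. (S.12), the last two terms are $\lesssim pP(P^{-1/4}+pP)=o(pP)$. Equation (S.15) evaluates the first two as $8(\kappa+\kappa')pP+o(pP)$, which proves Eq. (7). ∎
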